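\documentstyle[prb,aps]{revtex}

\begin{document}
\title{Exact thermal shift of the polaronic midinfrared band in one dimension
and its softening in LaTiO$_{3.41}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optical absorption of independent large polarons on a chain is calculated
as a function of temperature. For slow phonons its thermally weighted first
moment is obtained exactly at all temperatures. The moment falls monotonically
on cooling, and for $k_BT\leq E_b$ it equals $4E_b+6k_BT$ to within $k_BT/2$,
where $E_b$ is the binding energy. Rigorous two-sided bounds extend this result
to quantized phonons. At the lowest temperatures the slope of the mean
absorption frequency is fixed by the effective mass and is positive at every
coupling. A softening midinfrared band, as seen in LaTiO$_{3.41}$, therefore
requires no interaction between the polarons. The calculated shift has the
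observed sign and roughly the observed size.
\end{abstract}

A broad midinfrared (MIR) band is common to many conducting oxides, and its
temperature dependence is one of the main arguments used to identify the
carriers. In the quasi-one-dimensional (quasi-1D) conductor LaTiO$_{3.41}$,
Kuntscher {\it et al.}\cite{Kuntscher03} found such a band near
2500 cm$^{-1}$ at room temperature (RT). On cooling it gains weight and moves
down to about 1700 cm$^{-1}$.\cite{Myasnikov07} Independent small polarons at
strong coupling show the opposite shift.\cite{Reik67} The softening was
therefore compared with models of interacting large
polarons,\cite{Cataudella99,Tempere01} which had been applied to the cuprates,
and with a dynamical mean-field calculation at intermediate
coupling.\cite{Fratini01} The choice between these models was left open. A later
pressure study also considered a purely electronic origin of the
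band.\cite{Frank06}

The theory at finite temperature has since advanced mainly through dynamical
mean-field theory\cite{Fratini06} and numerical work on the Holstein
chain.\cite{Schubert05,Jansen22,Janovic23} Slow lattice fluctuations are also
known to displace a Drude peak to a frequency that grows on
heating.\cite{Fratini21} Exact information comes from moment sum
rules,\cite{Janovic23,Devreese77,Tempere01b} but these contain expectation
values that must still be calculated. To our knowledge the thermal shift of the
large-polaron band has not been obtained exactly in any model. In this paper we
obtain it for the 1D case. We prove that the absorption of independent polarons
softens on cooling, with a slope that approaches $6k_B$ whatever the band mass
and the coupling constant.

We use Holstein's model in the continuum limit,\cite{Holstein59} with
$\hbar=k_B=1$ and $\beta=1/T$,
\begin{equation} \label{ham}
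H=\frac{p^2}{2m}+\omega_0\sum_q b_q^\dagger b_q
+\sqrt{\frac{\lambda\omega_0}{2L}}\sum_q e^{iqx}(b_q+b_{-q}^\dagger).
\end{equation}
The chain length $L$ is sent to infinity. The carriers are nondegenerate and do
not interact. In the adiabatic limit $\omega_0\to0$ the ground state is a polaron
of radius $\ell=2/(m\lambda)$ and binding energy $E_b=m\lambda^2/24$.
Let $f(\omega)$ be the electronic conductivity $\sigma_1(\omega)$, including any
Drude part, normalized to unit area on $\omega\geq0$. Its position is
measured by
\begin{equation} \label{moments}
\bar\omega=\int_0^\infty\omega f(\omega)\,d\omega,\qquad
\Omega=\int_0^\infty\omega\coth(\beta\omega/2)\,f(\omega)\,d\omega .
\end{equation}
Both follow from a measured spectrum without fitting. Since
$\omega\coth(\beta\omega/2)-\omega=2Ty/(e^y-1)$ with $y=\beta\omega$, they obey
\begin{equation} \label{window}
\Omega-2T\leq\bar\omega\leq\Omega .
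\end{equation}
At RT the coth factor is within 2\% of unity above 1000 cm$^{-1}$.

Our main result holds in the adiabatic limit at every $T>0$:
\begin{equation} \label{exact}
\Omega=4E_b+2T[1+\gamma(z)],\qquad
\gamma(z)=\frac{zF'(z)}{F(z)}-\frac{z^2}{12},\qquad z^2=\frac{24E_b}{T},
\end{equation}
where $F$ is the entire function given in Eq.\ (\ref{series}) below.
The product $T\gamma$ is positive and strictly increasing in $T$. Thus $\Omega$
always rises faster than $2T$, and $\bar\omega$ always exceeds its
zero-temperature value $4E_b$. Moreover,
\begin{equation} \label{main}
|\Omega-4E_b-6T|<T/2\qquad\mbox{for }0<T\leq E_b ,
\end{equation}
so that $3.5T<\bar\omega-4E_b<6.5T$ in this range, and
\begin{equation} \label{slope}
\lim_{T\to0}\frac{\Omega-4E_b}{T}=\lim_{T\to0}\frac{\bar\omega-4E_b}{T}=6 .
\end{equation}
These statements and their extension to quantized phonons are proved in
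(i)--(iii). Points (iv) and (v) add low-temperature expansions, without error
bounds, for arbitrary coupling and for the band maximum.

(i) We begin with the exact solution. The Kubo formula and the $f$-sum rule give
\[
f(\omega)=\frac{2}{m}\,\frac{1-e^{-\beta\omega}}{\omega}\,C(\omega),\qquad
C(\omega)=\frac1Z\sum_{i,j}e^{-\beta E_i}|p_{ij}|^2\delta(\omega-E_j+E_i).
\]
With $C(-\omega)=e^{-\beta\omega}C(\omega)$ one recovers the known sum rule
\begin{equation} \label{sumrule}
\Omega=2\langle p^2\rangle/m=4T\,m\,\partial_m\ln Z .
\end{equation}
We integrate out the phonons and write the electron path as
$x_\tau=(\beta/m)^{1/2}B_{\tau/\beta}$, where $B$ is a standard Brownian bridge
on $[0,1]$. Apart from the free-phonon factor,
$Z=L(mT/2\pi)^{1/2}\langle e^S\rangle_0$, where $\langle\cdot\rangle_0$ is the
average over bridges and
\begin{equation} \label{action}
S=\frac z2\int_0^1\!\!\int_0^1 W(s-s')\,\delta(B_s-B_{s'})\,ds\,ds',\qquad
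W(s)=\frac{u\cosh[u(1-2|s|)]}{\sinh u}.
\end{equation}
Here $u=\omega_0/2T$. The mass enters $S$ only through $z=\lambda(m/T)^{1/2}$.
Hence, for any $\omega_0$,
\begin{equation} \label{OmegaS}
\Omega=2T(1+\langle S\rangle),
\end{equation}
where the average includes the weight $e^S$.

In the adiabatic limit $W=1$ and $S=zA$, where $A$ is half the integral of the
squared local time of $B$. Two results of probability theory determine its
distribution. A bridge that is cyclically shifted to start at its minimum is a
Brownian excursion,\cite{Vervaat79} and this shift leaves $A$ unchanged. For an
excursion, half the integrated squared local time has the same distribution as
the area under the path.\cite{Csorgo99} The moments of this area are
known,\cite{Janson07} and they give
\begin{equation} \label{series}
F(z)\equiv\langle e^{zA}\rangle_0=\sum_{k\geq0}c_kz^k,\qquad c_0=1,\qquad
c_k=\frac{4\sqrt\pi\,(k-1)!}{\Gamma[(3k-1)/2]}
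\left(\frac{3}{4\sqrt2}\right)^{k}\kappa_k .
\end{equation}
The $\kappa_k$ are Wright's constants, with $\kappa_1=1/6$, $\kappa_2=5/36$, and
\begin{equation} \label{wright}
\kappa_k=\kappa_{k-1}+\sum_{j=2}^{k-2}\frac{(j-1)!\,(k-j-1)!}{(k-1)!}\,
\kappa_j\kappa_{k-j}\qquad(k\geq3).
\end{equation}
From $k=2$ on they are nondecreasing, and their limit is
$1/(2\pi)<0.16$.\cite{Janson07} Inserting $\langle S\rangle=zF'/F$ in
Eq.\ (\ref{OmegaS}) yields Eq.\ (\ref{exact}).

To prove monotonicity we put $g(z)=e^{-z^2/24}F(z)$. The excursion is the limit
$\eta\to0$ of a bridge conditioned on $B>-\eta$.\cite{Durrett77} Shifting the
path by $zs(1-s)/2$ removes the weight $\exp(z\int B)$ and produces the factor
$e^{z^2/24}$. Therefore
\[
g(z)=\lim_{\eta\to0}
\frac{{\rm Prob}[\,B_s>-\eta-zs(1-s)/2\ \mbox{ for all }s\,]}
{{\rm Prob}[\,B_s>-\eta\ \mbox{ for all }s\,]} .
\]
The numerator is nondecreasing in $z$. The condition in it defines a convex set
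of pairs $(B,z)$, so it is also log-concave in $z$ by Pr\'ekopa's theorem on
marginals of log-concave densities.\cite{Prekopa73} Hence $(\ln g)'$ is
nonnegative and nonincreasing. It cannot vanish, because $g$ is analytic and not
constant. Since $z$ falls as $T$ rises, $T\gamma=(24E_bT)^{1/2}(\ln g)'(z)$ is
positive and strictly increasing in $T$.

(ii) For the bound (\ref{main}) we expand $zF'-(2+z^2/12)F$ in powers of $z$.
This expresses $\gamma-2$ as a weighted average,
\begin{equation} \label{average}
\gamma-2=\frac{\sum_k\theta_kc_kz^k}{\sum_kc_kz^k},\qquad
\theta_k=k-2-\frac{c_{k-2}}{12c_k},
\end{equation}
with $c_{-1}=c_{-2}=0$. For $j\geq1$, Eq.\ (\ref{series}) gives
\[
\theta_{j+2}=j\left[1-\left(1-\frac1{9j^2}\right)
\frac{\kappa_j}{\kappa_{j+2}}\right],
\]
which is positive for $j\geq2$. The first values are
\[
\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\ \hline
\theta_k&-2&-1&-2/5&-1/15&0.100&0.168&0.184&0.176\\
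c_k\,24^{k/2}&1&3.070&5&5.756&5.262&4.065&2.758&1.685
\end{array}
\]
For $k\geq5$ the two outer coefficients in the sum of Eq.\ (\ref{wright}) equal
$1/[(k-1)(k-2)]$. The remaining $k-5$ are each at most $2/[(k-1)(k-2)(k-3)]$.
With $\kappa_j\leq\kappa_k<0.16$ this gives
$1-\kappa_{k-1}/\kappa_k\leq0.64/[(k-1)(k-2)]$, and so
\[
0<\theta_{j+2}\leq\frac1{9j}+\frac{1.28\,j}{j^2-1}<\frac14\qquad(j\geq6).
\]
All $\theta_k$ are thus below $1/4$, and $\gamma<9/4$ at every temperature.

For the lower bound consider $\sum_k(\theta_k+1/4)c_kz^{k-3}$. Its coefficients
are negative for $k\leq2$ and positive for $k\geq3$, so it increases with $z$.
At $z^2=24$, after multiplication by $z^3$, the three negative terms add up to
$-4.80$, while the terms $k=3,\dots,6$ already contribute $+5.79$. Hence
$\gamma>7/4$ for $z^2\geq24$, which proves Eq.\ (\ref{main}). As $z\to\infty$
the weight of each fixed $k$ in Eq.\ (\ref{average}) vanishes, and
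$\theta_k\to0$ for large $k$. Thus $\gamma\to2$, which is the first limit in
Eq.\ (\ref{slope}).

(iii) Quantized phonons and the second limit can be treated by writing the path
measure as a mixture of Gaussians. This representation is due to Mukherjee and
Varadhan,\cite{Mukherjee20} and the use of the Fortuin-Kasteleyn-Ginibre (FKG)
inequality in it to Bazaes {\it et al.},\cite{Bazaes23} both for the Fr\"ohlich
polaron at $T=0$. We adapt it to closed paths.

Replace the $\delta$ function by a Gaussian of variance $\eta^2$ and discretize
the time. Then $S=\sum_e\mu_e\exp[-(v_e\!\cdot\!B)^2/2\eta^2]$, where
$e=(s,s')$ runs over pairs of times, $v_e\!\cdot\!B=B_s-B_{s'}$, and
$\mu_e\propto zW(s-s')$. Expanding $e^S$ places $n_e$ springs on each pair, with
the weight
\[
(\det\Lambda)^{-1/2}\prod_e\frac{\mu_e^{n_e}}{n_e!},\qquad
\Lambda=\Lambda_0+\eta^{-2}\sum_en_ev_ev_e^T .
\]
Here $\Lambda_0$ is the inverse covariance of the free bridge. For given $n_e$
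the path is Gaussian with covariance $\Lambda^{-1}$. The variance of
$B_s-B_{s'}$ is then the resistance between $s$ and $s'$ in a ring of total
resistance 1, shunted by one resistor $\eta^2$ per spring. It decreases when
springs are added.

For $e\neq e'$ the mixed derivative of the logarithm of the weight with respect
to $n_e$ and $n_{e'}$ is $(v_e^T\Lambda^{-1}v_{e'})^2/2\eta^4\geq0$. By the FKG
inequality,\cite{Fortuin71} increasing functions of the $n_e$ are therefore
positively correlated. Now $\mu_e\partial/\partial\mu_e$ of an average is the
covariance with $n_e$, and $\langle S\rangle=\langle\sum_en_e\rangle$. It follows
that {\it increasing the kernel $zW$ pointwise increases $\langle S\rangle$ and
decreases every mean-square displacement.} We remove the time step first and then
let $\eta\to0$. The averages converge, because the smoothed action is bounded at
fixed $\eta$ and, in continuous time, is at most $zA\max W$, which has all
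exponential moments.

The kernel lies between the constants $W_-=u/\sinh u$ and $W_+=u\coth u$. We thus
obtain, for all $\lambda$, $\omega_0$, and $T$,
\begin{equation} \label{quantum}
4E_bW_-^2+2T[1+\gamma(zW_-)]\leq\Omega\leq4E_bW_+^2+2T[1+\gamma(zW_+)],
\end{equation}
where $E_b$ still denotes $m\lambda^2/24$. Using $W_-^2\geq1-u^2/3$ and
$W_+^2\leq1+u^2$, we find for $T\leq E_bW_-^2$
\begin{equation} \label{quantum2}
-\frac T2-\frac{E_b\omega_0^2}{3T^2}<\Omega-4E_b-6T
<\frac T2+\frac{E_b\omega_0^2}{T^2}.
\end{equation}
The same bounds hold for any set of locally coupled Einstein modes with
frequencies up to $\omega_0$, since their kernel is an average of kernels of the
form (\ref{action}).

We return to $W=1$ to prove the second limit in Eq.\ (\ref{slope}). In imaginary
time the Kubo formula reads
\[
\langle(x_{\beta/2}-x_0)^2\rangle
=\frac1m\int_0^\infty\frac{\tanh(\beta\omega/4)}{\omega}\,f(\omega)\,d\omega .
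\]
Because $y/(e^y-1)\leq(1+y/2)^{-1}\leq(4/y)\tanh(y/4)$, this implies
$\Omega-\bar\omega\leq8T\langle(B_{1/2}-B_0)^2\rangle$.

For $r\leq1/4$ let $D$ be the set of pairs on the ring with $|s|+|s'-1/2|<r$. Its
area is $2r^2$. A single spring in $D$ limits the resistance between 0 and $1/2$
to $r$ as $\eta\to0$. The probability that $D$ contains no spring is
$1/\langle e^{S_D}\rangle'$, where $S_D$ is the part of $S$ belonging to $D$ and
the primed average is weighted with $e^{S-S_D}$. No resistance in the ring
exceeds $1/4$, so $\langle\delta(B_s-B_{s'})\rangle'\geq(2/\pi)^{1/2}$. By
Jensen's inequality the probability is at most $\exp[-2(2/\pi)^{1/2}zr^2]$.
Integration over $r$ gives $\langle(B_{1/2}-B_0)^2\rangle<(3/4)z^{-1/2}$. Hence
$0\leq\Omega-\bar\omega<6Tz^{-1/2}$, which completes the proof of
Eq.\ (\ref{slope}).

(iv) The bounds (\ref{quantum}) become weak for $T\ll\omega_0$. In this regime,
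up to thermally activated terms, the carriers occupy only the bottom of the
polaron band $E(P)=E(0)+P^2/2m^*+O(P^4)$, which is isolated and analytic at small
$P$.\cite{Gerlach91} Optical transitions conserve the total momentum $P$, so all
of them lead upward in energy. The first moment of the absorption from the state
$P$ is then
\[
\frac2m\left(\langle p^2\rangle_P-\langle p\rangle_P^2\right)
=-4m\,\partial_mE-2m\,(\partial_PE)^2 ,
\]
where we used the Hellmann-Feynman theorem. Averaging with
$\langle P^2\rangle=m^*T+O(T^2)$ gives, at any coupling,
\begin{equation} \label{lowT}
\bar\omega(T)=\bar\omega(0)
+2\left(\frac{\partial\ln m^*}{\partial\ln m}-\frac m{m^*}\right)T+O(T^2).
\end{equation}

The ratio $m^*/m$ depends only on $\alpha=\lambda(m/8\omega_0)^{1/2}$, so the
slope equals $2(1-m/m^*)+d\ln m^*/d\ln\alpha$. The inverse mass $1/m^*$ is the
long-time mean-square displacement of the path per unit time.\cite{Spohn87}
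The argument of (iii), applied to open paths, shows that it does not increase
with the coupling. The slope is therefore at least $2(1-m/m^*)>0$. At weak
coupling it mainly describes a transfer of weight between the Drude peak and the
band. At strong coupling the Drude weight $m/m^*$ is negligible, and the
Landau-Pekar law $m^*\propto m\alpha^4$ gives the slope 6 once more. Here it
comes from the thermal motion of the polaron, whose electron has a higher kinetic
energy when the polaron moves.

After an angular average, Eq.\ (\ref{lowT}) also holds for the three-dimensional
Fr\"ohlich polaron. In that model $m^*$ is known to increase with
$\alpha$,\cite{Bazaes23} and $m^*/(m\alpha^4)$ to have a positive
limit.\cite{Brooks24} The slope is thus positive there as well, and its average
over any interval of $\ln\alpha$ of fixed length tends to 6 as $\alpha\to\infty$.

(v) Experiments usually quote the maximum of the band rather than a moment. In
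the adiabatic ground state the electron is bound in a reflectionless well at the
level $-\epsilon$, with $\epsilon=3E_b$. This is the usual photoionization
threshold.\cite{Emin93} With $X=x/\ell$, the bound state is proportional to
${\rm sech}\,X$ and the continuum states to
$(\nu+i\tanh X)e^{i\nu X}/(1+\nu^2)^{1/2}$. Their dipole matrix elements give
\[
f(\omega)=\frac{\pi}{4\epsilon\nu}\,{\rm sech}^2\frac{\pi\nu}2,\qquad
\omega=\epsilon(1+\nu^2).
\]
The mean of this distribution is $4\epsilon/3=4E_b$, in agreement with
Eq.\ (\ref{exact}).

At $T>0$ the lattice acts as a white-noise potential of strength $\lambda T$, and
$Z$ is the Laplace transform of the corresponding density of
states.\cite{Halperin65} Differentiating $\ln F\simeq z^2/24$ with respect to
$\beta$ at fixed noise strength shows that the occupied level is Gaussian at low
$T$, with mean $-\epsilon$ and variance $w^2=6E_bT$. This is the dominant
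broadening. The noise rounds the continuum edge only on the scale
$E_b^{1/3}T^{2/3}\ll w$. Changes in the shape of the well, of order $T^{1/2}$,
affect only states with $\nu$ of that order, whereas the states within $w$ of the
edge have $\nu\sim T^{1/4}$. To leading order the peak is therefore the threshold
singularity convoluted with a Gaussian,
\[
f(\omega)\simeq\frac{\pi}{4(2\pi\epsilon w)^{1/2}}\int_0^\infty
\frac{d\xi}{\sqrt\xi}\,
\exp\left[-\frac12\left(\frac{\omega-\epsilon}{w}-\xi\right)^2\right].
\]
Its derivative vanishes at the zero of the parabolic cylinder function
$D_{1/2}[(\epsilon-\omega)/w]$, which gives
\begin{equation} \label{peak}
\omega_{\rm max}\simeq3E_b+0.765\,(6E_bT)^{1/2}.
\end{equation}
The peak moves down on cooling, while its height grows as $T^{-1/4}$. Far above
the peak, golden-rule scattering from the noise leaves a tail
$f\simeq(8\sqrt3/\pi)TE_b^{1/2}\omega^{-5/2}$. Frequencies above a large cutoff
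$\omega_c$ thus contribute $8.8\,T(E_b/\omega_c)^{1/2}$ to the moments, which has
to be allowed for when measured spectra are integrated.

We now turn to LaTiO$_{3.41}$, using only the numbers quoted in the text of
Refs.\ \onlinecite{Kuntscher03} and \onlinecite{Myasnikov07}. Identifying the
low-temperature maximum with $3E_b$ gives $E_b\approx570$ cm$^{-1}$ (70 meV),
less than half of the small-polaron estimate of 155 meV.\cite{Kuntscher03} RT
then lies well inside the range of Eq.\ (\ref{main}). With no further parameter,
Eq.\ (\ref{peak}) places the RT maximum near 2350 cm$^{-1}$, compared with the
observed 2500 cm$^{-1}$. According to Eq.\ (\ref{main}), $\Omega$ rises by
1150--1360 cm$^{-1}$ between 0 and 300 K. About 570 cm$^{-1}$ of this belongs to
the tail above 6000 cm$^{-1}$, which a band of finite width would cut off and
where no temperature dependence was observed. The remainder, about
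700 cm$^{-1}$, is close to the observed peak shift of 800 cm$^{-1}$. For a
classical small polaron, in contrast, the maximum lies near $2E_P-2T$, with $E_P$
the small-polaron binding energy,\cite{Reik67} and moves by $-420$ cm$^{-1}$.

The same mechanism increases the spectral weight on cooling. For a tight-binding
chain with hopping $t$, lattice constant $a$, and $n$ carriers per site, the
intraband effective carrier number is $N_{\rm eff}=nm_ea^2(2t-E_{\rm kin})$.
Here $m_e$ is the free electron mass, and the kinetic energy is counted from the
band bottom. For $\ell\gg a$, Eq.\ (\ref{sumrule}) gives $E_{\rm kin}=\Omega/4$,
so that
\begin{equation} \label{weight}
N_{\rm eff}(0)-N_{\rm eff}(T)\simeq\frac32\,nm_ea^2T ,
\end{equation}
independent of $t$ and $\lambda$. With $n=0.18$ and $a=3.93$ \AA\ this predicts a
gain of about 0.014 per Ti atom below RT, for the Drude and MIR parts together.

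For the material itself these estimates are only semiquantitative. With
$m=m_e$ the radius $\ell\approx4$ \AA\ is comparable to $a$, and the expansion
parameter of Eq.\ (\ref{peak}) is not small at RT, where $w/\epsilon\approx0.5$.
The oxygen vibrations are not slow compared with $T$, and the carriers are not
very dilute. The model also does not describe the saturation below 75 K or the
broad far-infrared modes.\cite{Kuntscher03} We therefore do not claim that
interactions are absent in LaTiO$_{3.41}$. What the results show is that the
softening cannot by itself be taken as evidence for them. Evaluating
Eq.\ (\ref{moments}) on the measured spectra would test the model directly.

In summary, the thermally weighted first moment of the absorption of the 1D
adiabatic large polaron has been obtained exactly at all temperatures. It
decreases monotonically on cooling and equals $4E_b+(6\pm\frac12)k_BT$ for
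$k_BT\leq E_b$, with rigorous bounds on the effect of phonon quantization. At the
lowest temperatures the mean absorption frequency decreases on cooling at every
coupling, and the slope $6k_B$ reappears at strong coupling, in one and in three
dimensions. Independent large polarons thus reproduce the sign and approximate
size of the MIR shift in LaTiO$_{3.41}$, as well as the sign of the change in
spectral weight.

\end{document}
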